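\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\eee}{\operatorname{E}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\depth}{\operatorname{depth}}
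\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}

\title[Multigraded coherence and Lescot's question]{Multigraded coherence and \\ Lescot's question for monomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D07, 13D02, 13F55}
\keywords{Bass numbers, coherent Ext-algebras, monomial rings, Veronese subrings}

\begin{document}

\begin{abstract}
Lescot's invariant $\sigma(R)$ of a local ring $R$ counts the syzygies needed to remove the unstable classes from the cohomology of every finitely generated module. We prove that it is finite for all monomial rings, and at most three times the number of variables. The Ext-algebra of such a ring need not be coherent, but it turns out to be coherent as a multigraded algebra, and this forces $\ext_R(k,R)$ to be finitely generated over it. More generally, this finite generation passes from any local ring to its quotients by monomials in a regular sequence. It also holds for all high Veronese subrings of any standard graded algebra.
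\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This work concerns the Bass numbers of syzygy modules. Let $(R,\fm,k)$ be a commutative noetherian local ring and $M$ a finitely generated $R$-module, with Bass numbers $\mu^i(M)$ and Betti numbers $\beta_i(M)$. The exact sequence linking the syzygy modules $\Omega^nM$ and $\Omega^{n+1}M$ gives inequalities
\begin{equation}
\label{eq:recursion}
\mu^i(\Omega^{n+1}M)\le \mu^{i-1}(\Omega^nM)+\beta_n(M)\,\mu^i(R)\,.
\end{equation}
Lescot~\cite{Lescot:1986} attaches to $R$ an invariant $\sigma(R)$, recalled in Section~\ref{se:prelims}, such that equality holds in \eqref{eq:recursion} for all $M$ and $i$ once $n\ge\sigma(R)$. He asks whether it is finite, and shows that it is for Gorenstein rings and for Golod rings.

Iyengar, Maitra, and Tribone~\cite{IMT} prove that $\sigma(R)$ is finite whenever $\ext_R(k,R)$ is finitely generated over the algebra $\ext_R(k,k)$. This brings them to the following problem.

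\begin{question}
\label{qu:main}
Which local rings have this finite generation property?
\end{question}

Their main source of examples is the class of rings whose Ext-algebra is coherent, which includes the generalized Golod rings. That method does not cover rings defined by monomials. Indeed, their example of an Ext-algebra that is not coherent comes from a monomial ring. Our main result settles both Lescot's question and Question~\ref{qu:main} for all such rings.

\begin{theorem}
\label{th:main}
Let $Q$ be a local ring and $x_1,\dots,x_n$ a regular sequence in its maximal ideal. Let $I\ne0$ be a proper ideal generated by monomials in $x_1,\dots,x_n$, and set $R=Q/I$.
\begin{enumerate}[\quad\rm(1)]
\item If $\ext_Q(k,Q)$ is finitely generated over $\ext_Q(k,k)$, then $\ext_R(k,R)$ is finitely generated over $\ext_R(k,k)$, and hence $\sigma(R)$ is finite.
\item If $Q$ is Gorenstein, then $\sigma(R)\le \dim Q+n+\grade I\le 3\dim Q$.
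\end{enumerate}
\end{theorem}

The bound depends neither on the number of monomials nor on their degrees, and there is no restriction on the characteristic. For example, over the Stanley--Reisner ring of any simplicial complex on $e$ vertices, \eqref{eq:recursion} is an equality for $n\ge 3e$ and \emph{every} finitely generated module, graded or not. In part (1) one may take for $Q$ any of the rings listed in the introduction of \cite{IMT}.

What drives the proof is that coherence can be restored by refining the grading.

\begin{theorem}
\label{th:coherent}
Let $R=k[x_1,\dots,x_n]/I$, where $I$ is a proper monomial ideal, with its natural $\bbZ^n$-grading. Then $\ext_R(k,k)$ is coherent as a multigraded algebra, and $\ext_R(k,M)$ is finitely presented over it for each bounded complex $M$ of finitely generated multigraded $R$-modules.
\end{theorem}

One consequence is that over a quadratic monomial ring every finitely generated multigraded module has finite linearity defect; see Corollary~\ref{co:ld}. This answers, for these rings, the question in \cite{IMT} about the linearity defect of the canonical module. The method also applies to some ideals that are not monomial; see Corollary~\ref{co:squarefree}.

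Veronese subrings of polynomial rings are shown in \cite{IMT} to have finite Lescot invariant. Asymptotically, no hypothesis on the ring is needed.

\begin{theorem}
\label{th:veronese}
For any standard graded $k$-algebra $S$ one has $\sigma(S^{(c)})\le\dim S+1$ for all $c\gg0$.
\end{theorem}

The closest earlier work on monomial rings is about Poincar\'e series. Backelin~\cite{Backelin:1982} proved that the Poincar\'e series of $k$ is rational, and Lescot~\cite{Lescot:1988} extended this to multigraded modules. The Ext-algebra itself is studied in \cite{Avramov:2002, Backelin/Roos, Berglund}. The idea of isolating one variable at a time comes from this line of work, and the use of coherence goes back to Roos~\cite{Roos}. Rationality of a series says nothing about generators, however. The new ingredient is Lemma~\ref{le:key}, which describes the action of the Ext-algebra in all multidegrees outside a finite box.

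The scope of these results is limited to the families named above. We do not decide Lescot's question for arbitrary local rings, we do not classify the rings with coherent Ext-algebra, and we do not claim that the bound in Theorem~\ref{th:main} is sharp.

\section{Preliminaries}
\label{se:prelims}

Local rings are commutative and noetherian. Differential graded (dg) algebras are strictly graded-commutative and lie in non-negative homological degrees; $|a|$ is the homological degree of an element $a$. If $A$ is a local ring or a dg algebra, with a surjection onto a field $k$, and $N$ is a dg $A$-module, we set
\[
\eee_A(N)\coloneqq\ext_A(k,N)\,.
\]
Composition makes this a right module over the algebra $\eee_A(k)$, and makes $\ext_A(N,k)$ a left module. Invariants of a positively graded $k$-algebra are those of its localization at the irrelevant ideal.

\subsection*{The Lescot invariant}
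Let $R$ be a local ring. Write $U(M)$ for the kernel of the map from $\ext_R(k,M)$ to the stable cohomology $\widehat{\ext}_R(k,M)$. By \cite[Section~4]{IMT}, Lescot's invariant $\sigma(R)$ is the least $n$ such that $U(\Omega^nM)=0$ for every finitely generated module $M$.

Let $g(R)$ be the least $s$ such that the $\eee_R(k)$-module $\eee_R(R)$ is generated in degrees at most $s$, and set $g(R)=\infty$ if there is none. Thus $g(R)$ is finite exactly when this module is finitely generated, and it is unchanged by completion. Lemma~4.5 and Proposition~5.3 of \cite{IMT} give
\begin{equation}
\label{eq:imt}
\depth R+1\le\sigma(R)\le g(R)+1\,.
\end{equation}

Suppose $R$ has a normalized dualizing complex $D_R$, and set $M^\dagger=\rhom_R(M,D_R)$. Since $k^\dagger\simeq k$, duality gives isomorphisms
\begin{equation}
\label{eq:duality}
\ext_R(M,k)\cong\eee_R(M^\dagger)
\end{equation}
that are compatible with a degree-preserving anti-automorphism of $\eee_R(k)$. Hence $g(R)$ can also be read off the left module $\ext_R(D_R,k)$.

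\subsection*{Derived fibers}
Let $Q\to R$ be a surjective map of local rings, with $R$ of finite projective dimension over $Q$. Let $T\to R$ be a quasi-isomorphism of dg $Q$-algebras, where $T_0=Q$ and each $T_j$ is finite free over $Q$. Set $A=k\otimes_QT$. The map $T\to A$ induces a map of algebras
\[
\eee_A(k)\longrightarrow\eee_T(k)\cong\eee_R(k)\,.
\]
The next result is a version of a computation in \cite{AFL}.

\begin{lemma}
\label{le:fiber}
Let $M$ be an $R$-complex and set $N=\rhom_T(A,M)$. There is an isomorphism $\eee_R(M)\cong\eee_A(N)$ of $\eee_A(k)$-modules, and $\hh(N)\cong\ext_Q(k,M)$.

If $Q$ is Gorenstein of dimension $d$ and $M=R$, then $N\simeq\Sigma^{-d}A$.
\end{lemma}

\begin{proof}
The first isomorphism is adjunction. It is natural in the dg $A$-module $k$, so it is $\eee_A(k)$-linear. For the second, note that $\Hom_T(A,-)=\Hom_Q(k,-)$. Moreover a K-injective dg $T$-module is K-injective over $Q$, because $T$ is K-flat over $Q$.

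Suppose $Q$ is Gorenstein and let $J$ be its minimal injective resolution. The dg $T$-module $J\otimes_QT$ is quasi-isomorphic to $R$. It is K-injective over $Q$, since $T$ is homotopy equivalent to a finite free complex. Hence a K-injective resolution of $J\otimes_QT$ over $T$ is a homotopy equivalence over $Q$, and stays a quasi-isomorphism under $\Hom_Q(k,-)$. Therefore, as dg $A$-modules,
\[
N\simeq\Hom_Q(k,J\otimes_QT)\cong\Hom_Q(k,J)\otimes_QT\cong\Sigma^{-d}A\,.\qedhere
\]
\end{proof}

The same proof applies to multigraded modules when $Q$ is a polynomial ring.

\subsection*{Homotopy Lie algebras}
With notation as above, $\eee_Q(k)$, $\eee_R(k)$ and $\eee_A(k)$ are the universal enveloping algebras of graded Lie algebras $\pi(Q)$, $\pi(R)$ and $\pi(A)$. The maps between them come from maps of Lie algebras
\[
\pi(A)\longrightarrow\pi(R)\longrightarrow\pi(Q)\,.
\]
The composite is zero, since $Q\to A$ factors through $k$. For these facts, and the ones below, see \cite{Avramov:1984} and \cite[Section~10]{Avramov:1998}.
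\begin{enumerate}[\quad(a)]
\item If the kernel of $Q\to R$ is generated by a regular sequence, then $\pi(R)\to\pi(Q)$ is onto in degrees at least two.
\item If $Q$ is regular and has the same embedding dimension as $R$, then $\pi(A)$ maps isomorphically onto $\pi^{\geqslant2}(R)$.
\item For $R$-complexes $L,M$ whose homology is bounded below and degreewise finitely generated, there is a K\"unneth isomorphism
\[
\ext_R(L,k)\otimes_k\ext_R(M,k)\xrightarrow{\ \cong\ }\ext_R(L\lotimes_RM,k)
\]
under which $\pi(R)$ acts by the Leibniz rule.
\end{enumerate}
The reason for (c) is that the K\"unneth map is induced by the product of the acyclic closure of $k$, on which the elements of $\pi(R)$ are represented by derivations.

\section{Multigraded coherence}
\label{se:coherence}

Fix a field $k$. We order $\bbZ^n$ coordinatewise, and set $\supp a=\{i\mid a_i\ne0\}$.

\begin{definition}
A dg $k$-algebra $A$ of finite rank, with $A_0=k$, is \emph{disjunctive} if it has a decomposition $A=\bigoplus_{a\in\bbN^n}A(a)$ into subcomplexes such that
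\begin{enumerate}[\quad\rm(1)]
\item $A(0)=k$ and $A(a)A(b)\subseteq A(a+b)$;
\item $A(a)A(b)=0$ whenever $\supp a\cap\supp b\ne\varnothing$.
\end{enumerate}
\end{definition}

In this section $A$ is disjunctive, $A_+$ is its augmentation ideal, and $E=\eee_A(k)$. Dg modules carry a compatible $\bbZ^n$-grading, called the multidegree. A map has \emph{weight} $w$ if it lowers multidegrees by $w$. We write $\ext_A(L,N)_w$ for the morphisms of weight $w$ in the derived category, in all cohomological degrees.

A dg module $N$ is \emph{finite} if $\rank_k\hh(N)<\infty$. The normalized bar resolution of $k$ is free on $\bigoplus_p(\Sigma A_+)^{\otimes p}$. This space has finite rank in each homological degree and in each multidegree, and its multidegrees lie in $\bbN^n$. A finite $N$ is built from finitely many shifts of $k$, so it follows that
\[
\eee_A(N)=\bigoplus_{w\in\bbZ^n}\eee_A(N)_w\,,
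\]
where each summand has finite rank and the weights that occur are bounded below. By an $E$-module we mean a right module, graded by weight and by cohomological degree, that has these two finiteness properties.

\subsection*{The action of the Ext-algebra}
Given a family $V$ of homogeneous elements of $E$ and an $E$-module $X$, consider the $k$-linear map
\[
\rho_V(X)\colon\bigoplus_{v\in V}X\longrightarrow X\,,\qquad(\xi_v)\mapsto\sum_v\xi_v\,v\,.
\]
The summands are shifted so that this map is homogeneous.

\begin{lemma}
\label{le:key}
For each $i$ in $\{1,\dots,n\}$ there is a family $V_i$ of homogeneous elements of $E$, of nonzero weight, with the following property. If $N$ is finite and $\hh(N)$ is zero in all multidegrees $a$ with $a_i=-w_i$, then $\rho_{V_i}(\eee_A(N))$ is bijective in weight $w$.
\end{lemma}

\begin{proof}
Write $A=B\oplus J$, where
\[
B=\bigoplus_{a_i=0}A(a)\quad\text{and}\quad J=\bigoplus_{a_i>0}A(a)\,.
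\]
Then $B$ is a dg subalgebra, $J$ is a dg ideal, and $J^2=0$ because $A$ is disjunctive. Let $P\to k$ be the bar resolution over $B$. There is an exact sequence of dg $A$-modules
\begin{equation}
\label{eq:ses}
0\longrightarrow J\otimes_BP\longrightarrow A\otimes_BP\longrightarrow P\longrightarrow0\,,
\end{equation}
and $A$ acts on the outer terms through $A/J=B$.

Choose a semifree resolution $G\to J$ over $B$. It gives $B$-linear quasi-isomorphisms
\[
J\otimes_BP\xleftarrow{\ \simeq\ }G\otimes_BP\xrightarrow{\ \simeq\ }G\otimes_Bk\,.
\]
Since $B$ is commutative, it acts on the last complex through $k$. So in the derived category of $A$ the first term of \eqref{eq:ses} is isomorphic to $W=\tor^B(J,k)$, a direct sum of shifts of $k$. The multidegrees of $W$ lie in $\bbN^n$ and have positive $i$th coordinate. Each of them occurs finitely often, so the direct sum is also a product. Let $V_i$ be the family of components of the connecting morphism $\delta\colon k\to\Sigma W$ of \eqref{eq:ses}.

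The multidegrees of $P$ have $i$th coordinate zero. Hence a map $P\to N$ of weight $w$ takes values in $\bigoplus_{a_i=-w_i}N(a)$. This is a direct summand of $N$ as a dg $B$-module, and it is acyclic by hypothesis. Thus
\[
\ext_A(A\otimes_BP,N)_w\cong\ext_B(P,N)_w=0\,.
\]
It follows that composition with $\delta$ is a bijection
\[
\prod_{v\in V_i}\eee_A(N)_{w-\mathrm{wt}(v)}\cong\ext_A(\Sigma W,N)_w\longrightarrow\eee_A(N)_w\,.
\]
The weights of $\eee_A(N)$ are bounded below, so only finitely many factors are nonzero. This bijection is therefore $\rho_{V_i}(\eee_A(N))$ in weight $w$.
\end{proof}

\subsection*{Determined modules}
Fix families $V_1,\dots,V_n$ as in the lemma, and $m\in\bbZ^n$. We say that an $E$-module $X$ is \emph{$m$-determined} if, for each $i$, the map $\rho_{V_i}(X)$ is bijective in all weights $w$ with $w_i>m_i$. This notion is modeled on Miller's positively determined modules over polynomial rings~\cite{Miller}.

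\begin{proposition}
\label{pr:determined}
Let $m\in\bbZ^n$.
\begin{enumerate}[\quad\rm(1)]
\item If $N$ is finite and $\hh(N)$ lies in multidegrees $\ge-m$, then $\eee_A(N)$ is $m$-determined.
\item A finite free module with basis in weights $\le m$ is $m$-determined.
\item The kernel of a weight-preserving homomorphism between $m$-determined modules is $m$-determined.
\item An $m$-determined module has a finite resolution by finite free modules with bases in weights $\le m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma~\ref{le:key}, and (2) follows from the case $N=k$. Part (3) holds because $\rho_{V_i}$ is a natural transformation between exact functors.

(4) Let $X$ be $m$-determined, with weights bounded below by $l$. If $w\not\le m$, then $w_i>m_i$ for some $i$, and so $X_w\subseteq X\cdot E_+$. By Nakayama's Lemma, $X$ is generated by the spaces $X_w$ with $l\le w\le m$, and their sum has finite rank. By (2) and (3), the kernel of a minimal free cover of $X$ is again $m$-determined.

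Iterating, each module in the minimal free resolution of $X$ has a finite basis with weights in the box $l\le w\le m$. The least value of $w_1+\dots+w_n$ on such a basis increases at each step, so the resolution is finite.
\end{proof}

\begin{corollary}
\label{co:dg-coherent}
The algebra $E$ is coherent as a multigraded algebra. For every finite $N$ the $E$-module $\eee_A(N)$ has a finite resolution by finite free modules.
\end{corollary}

\begin{proof}
The source and target of a homogeneous map between finite free modules are $m$-determined for $m$ large. Hence its kernel is finitely generated. The second claim combines parts (1) and (4) of the proposition.
\end{proof}

\subsection*{Degrees of generators}
For $N=A$, the bound on the weights of generators gives a bound on their cohomological degrees. The \emph{support} of a homogeneous element is the support of its multidegree.

\begin{proposition}
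\label{pr:degrees}
Let $s\ge1$ be an integer such that
\[
\sum_{l=1}^p(|h_l|+1)\le s
\]
whenever $h_1,\dots,h_p$ are nonzero homogeneous classes in $\hh(A_+)$ with pairwise disjoint supports. Then $\eee_A(A)$ is generated in cohomological degrees at most $s-1$.
\end{proposition}

\begin{proof}
Coarsen the grading by replacing each multidegree by the indicator vector of its support. A product vanishes unless the supports of its factors are disjoint, so $A$ remains disjunctive. We may thus assume that its multidegrees lie in $\{0,1\}^n$.

By Proposition~\ref{pr:determined} the module $\eee_A(A)$ is generated in weights $w\le0$. Suppose $\eee_A^j(A)_w\ne0$ for such a weight. The bar length filters the complex that computes $\eee_A(A)_w$. This filtration is finite, and its subquotients are the complexes $\Hom_k((\Sigma A_+)^{\otimes p},A)_w$. One of them has cohomology in degree $j$. So there are nonzero homogeneous classes $h_1,\dots,h_p$ in $\hh(A_+)$ and $h$ in $\hh(A)$ such that
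\[
j=\sum_{l=1}^p(|h_l|+1)-|h|\quad\text{and}\quad\sum_{l=1}^p\operatorname{mdeg}h_l=\operatorname{mdeg}h+w\le\operatorname{mdeg}h\,.
\]
If $p=0$, then $j\le0$. Otherwise the second relation shows that the $h_l$ have pairwise disjoint supports, and that $h$ has nonzero multidegree. The latter forces $|h|\ge1$, and hence $j\le s-1$.
\end{proof}

\section{Monomial rings}
\label{se:monomial}

Keep the notation of Theorem~\ref{th:main}. Let $f_1,\dots,f_r$ be nonconstant monomials in $n$ indeterminates whose values at $x_1,\dots,x_n$ generate $I$. For $F\subseteq\{1,\dots,r\}$ let $f_F$ be the least common multiple of the $f_j$ with $j\in F$.

\subsection*{The Taylor algebra}
The Taylor complex $T$ is the free $Q$-module on symbols $t_F$ of degree $\#F$, with differential and product
\[
\partial t_F=\sum_{j\in F}\pm\frac{f_F}{f_{F\setminus\{j\}}}\,t_{F\setminus\{j\}}\,,\qquad
t_F\,t_G=\begin{cases}\pm\gcd(f_F,f_G)\,t_{F\cup G}&\text{if $F\cap G=\varnothing$,}\\0&\text{otherwise.}\end{cases}
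\]
Here the coefficients are evaluated at $x_1,\dots,x_n$. This is a free resolution of $R$, by \cite{Taylor}, and a dg algebra, by \cite{Gemeda}.

\begin{lemma}
\label{le:taylor}
The dg algebra $A=k\otimes_QT$ is disjunctive, and the hypothesis of Proposition~\ref{pr:degrees} holds with $s=n+\grade I$.
\end{lemma}

\begin{proof}
Assign to $t_F$ the exponent vector of $f_F$. Nonconstant monomials vanish in $k$. Hence the differential of $A$ preserves multidegrees, and $t_Ft_G=0$ in $A$ unless $f_F$ and $f_G$ are coprime. Thus $A$ is disjunctive.

The complex $A$ depends only on $k$ and the $f_j$. So its homology is $\tor^S(k,S/(f_1,\dots,f_r))$, where $S$ is the polynomial ring in $n$ variables over $k$. Computing this with the Koszul resolution of $k$ shows that a nonzero homogeneous class $h$ satisfies $|h|\le\#\supp h$.

Now let $h_1,\dots,h_p$ be nonzero homogeneous classes in $\hh(A_+)$ with pairwise disjoint supports. Then $\sum_l|h_l|\le n$. The support of each $h_l$ contains the support of some $f_j$. This yields $p$ pairwise coprime monomials, and their values form a regular sequence in $I$. Hence $p\le\grade I$.
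\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(2) Set $d=\dim Q$. Lemma~\ref{le:fiber} gives an isomorphism $\eee_R(R)\cong\Sigma^{-d}\eee_A(A)$ of $\eee_A(k)$-modules. By Lemma~\ref{le:taylor} and Proposition~\ref{pr:degrees}, this module is generated in degrees at most $d+n+\grade I-1$. The same elements generate it over $\eee_R(k)$. Now apply \eqref{eq:imt}.

(1) We may assume $Q$ is complete. Set $C=\rhom_Q(R,Q)$. Since $R$ has finite projective dimension over $Q$, one has
\[
D_R\simeq\rhom_Q(R,D_Q)\simeq C\lotimes_R(R\lotimes_QD_Q)\,.
\]
Fact (c) in Section~\ref{se:prelims} then gives an isomorphism of $\pi(R)$-modules
\[
\ext_R(D_R,k)\cong X\otimes_kY\quad\text{where}\quad X=\ext_R(C,k)\text{ and }Y=\ext_Q(D_Q,k)\,.
\]
Let $\fh$ be the kernel of $\pi(R)\to\pi(Q)$. This ideal annihilates $Y$.

We first show that $X/\fh X$ has finite rank. As a dg $T$-module $C$ is represented by $\Hom_Q(T,Q)$, which is finite free over $Q$. Thus $A\lotimes_TC\simeq\Hom_k(A,k)$, and
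\[
X\cong\ext_A(\Hom_k(A,k),k)\cong\eee_A(A)\,.
\]
The first isomorphism is adjunction. The second is $k$-linear duality, which is compatible with an anti-automorphism of $\eee_A(k)$. Corollary~\ref{co:dg-coherent} shows that $X$ is finitely generated over $\eee_A(k)$. Since $\pi(A)$ maps into $\fh$, the claim follows.

Next we show that $Y$ is finitely generated over $\eee_R(k)$. The map $Q\to Q/(x_1,\dots,x_n)$ factors through $R$. So fact (a) implies that $\pi(R)\to\pi(Q)$ is onto in degrees at least two. The space $\pi^1(Q)$ is odd and of finite rank. By the Poincar\'e--Birkhoff--Witt theorem, $\eee_Q(k)$ is therefore a finite module over $\eee_R(k)$. By hypothesis and \eqref{eq:duality}, $Y$ is finitely generated over $\eee_Q(k)$, and the claim follows.

Finally, consider the $\pi(R)$-module
\[
(X\otimes_kY)/\fh(X\otimes_kY)\cong(X/\fh X)\otimes_kY\,.
\]
Filtering the first factor by degree gives a finite filtration by submodules, whose subquotients are finite direct sums of shifts of $Y$. So this module is finitely generated. By Nakayama's Lemma so is $X\otimes_kY$. Thus $g(R)$ is finite by \eqref{eq:duality}, and $\sigma(R)$ is finite by \eqref{eq:imt}.
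\end{proof}

\subsection*{Multigraded modules}
We now take $Q=k[x_1,\dots,x_n]$. Then $T$ is multigraded, and the map $\eee_A(k)\to\eee_R(k)$ preserves weights.

\begin{proof}[Proof of Theorem~\ref{th:coherent}]
Lemma~\ref{le:fiber} gives $\eee_R(M)\cong\eee_A(N)$, where $N$ is a multigraded dg module with homology $\ext_Q(k,M)$. This homology has finite rank, since $Q$ is regular. By Proposition~\ref{pr:determined}, the $\eee_A(k)$-module $\eee_R(M)$ is $m$-determined for $m$ large, and so is finitely generated.

Taking $M=k$ shows that each finite free multigraded $\eee_R(k)$-module is also $m$-determined for $m$ large. Consider a homogeneous map from such a module to another one, or to $\eee_R(M)$. Its kernel is $m$-determined for $m$ large. It is thus finitely generated over $\eee_A(k)$, and hence over $\eee_R(k)$. This proves both assertions.
\end{proof}

The multigrading cannot be dropped.

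\begin{example}
Let $R'$ be the tensor square of $k[x,y,z]/(x,y,z)^2$. Its Ext-algebra is not coherent for the cohomological grading; see \cite[Example~5.16]{IMT}. Form a ring $R$ from $R'$ by adjoining new variables and any monomial relations that involve them. Then $R'$ is a retract of $R$, so $\eee_{R'}(k)$ is a Hopf subalgebra of $\eee_R(k)$, and the larger algebra is free over it. Hence $\eee_R(k)$ is not coherent either, and by \cite[Proposition~5.17]{IMT} the ring $R$ is not generalized Golod. Theorems~\ref{th:main} and~\ref{th:coherent} apply to all of these rings.
\end{example}

\begin{corollary}
\label{co:ld}
If $I$ is generated by quadratic monomials, then every finitely generated multigraded $R$-module $M$ has finite linearity defect. When $R$ is Cohen--Macaulay, this holds in particular for its canonical module.
\end{corollary}

\begin{proof}
The algebra $R$ is Koszul, by \cite{Froberg}. So, by \cite[Section~5]{Herzog/Iyengar}, the linearity defect of $M$ equals the regularity of $\ext_R(M,k)$ over $\eee_R(k)$. In view of \eqref{eq:duality}, we must bound the regularity of $X=\eee_R(M^\dagger)$.

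By the preceding proof and Proposition~\ref{pr:determined}(4), the space $\tor^{\eee_A(k)}(X,k)$ has finite rank. By fact (b), the algebra $\eee_A(k)$ is a normal Hopf subalgebra of $\eee_R(k)$, and the quotient is the exterior algebra $\Lambda$ on $\pi^1(R)$. This gives a spectral sequence
\[
\tor^{\Lambda}_p\big(\tor^{\eee_A(k)}_q(X,k),k\big)\Longrightarrow\tor^{\eee_R(k)}_{p+q}(X,k)\,.
\]
Since $\Lambda$ is Koszul, a $\Lambda$-module of finite rank has finite regularity. Hence so does $X$.
\end{proof}

\subsection*{Squarefree Betti degrees}
Disjunctive algebras also arise from ideals that are not monomial.

\begin{corollary}
\label{co:squarefree}
Let $Q$ be a polynomial ring over $k$, graded by $\bbN^n$ with variables of nonzero degree, and let $R$ be a graded quotient of $Q$. If $\tor^Q(k,R)$ lies in multidegrees in $\{0,1\}^n$, then $g(R)$ and $\sigma(R)$ are finite.
\end{corollary}

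\begin{proof}
Let $T\to R$ be a multigraded minimal model over $Q$; see \cite[Section~7.2]{Avramov:1998}. Then $k\otimes_QT$ has finite rank in each multidegree. Its components of multidegree outside $\{0,1\}^n$ form an acyclic dg ideal, and the quotient $A$ by this ideal is disjunctive. By Lemma~\ref{le:fiber}, the $\eee_A(k)$-module $\eee_R(R)$ is a shift of $\eee_A(A)$. It is finitely generated by Corollary~\ref{co:dg-coherent}.
\end{proof}

For instance, the hypothesis holds for the multihomogeneous coordinate ring of the closure of a linear space in $(\mathbb P^1)^n$. This follows from the computation of its Betti numbers by Ardila and Boocher~\cite{Ardila/Boocher}.

\section{Veronese subrings}
\label{se:veronese}

Let $S$ be a standard graded $k$-algebra of dimension $d$. For a finitely generated graded $S$-module $N$, set $N^{(c)}=\bigoplus_jN_{cj}$, and let $t_j(N)$ be the top internal degree of $\tor_j^S(N,k)$. We use the same notation over $R=S^{(c)}$. A graded $R$-module is \emph{$a$-linear} if its $j$th Tor against $k$ lies in internal degree $j+a$ for each $j$.

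For each $N$ there is an integer $b$ such that
\begin{equation}
\label{eq:rate}
t_j(N)\le t_0(N)+bj\quad\text{for all $j\ge0$.}
\end{equation}
This follows from the graded form of Serre's inequality \cite[Proposition~3.3.2]{Avramov:1998}. The next lemma is essentially due to Backelin~\cite{Backelin:1986} and to Aramova, B\u{a}rc\u{a}nescu, and Herzog~\cite{ABH}. We include a proof of the form needed here.

\begin{lemma}
\label{le:linear}
Let $N$ be a finitely generated graded $S$-module. For all $c\gg0$ the algebra $R$ is Koszul, and there is an exact sequence of $R$-modules
\[
0\longrightarrow L'\longrightarrow N^{(c)}\longrightarrow L''\longrightarrow0
\]
in which $L'$ is $0$-linear and $L''$ is $1$-linear.
\end{lemma}

\begin{proof}
Call an $S$-module $P$ \emph{small} if it is generated in degree zero and $t_l(P)\le cl$ for all $l$. By \eqref{eq:rate}, applied to $S_{\geqslant1}$, we may assume $t_{l+1}(k)\le1+cl$ for all $l$. Then $k$ is small. So is $S_{\geqslant r}(r)$ for each $r\ge0$, because for $r\ge1$ one has
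\[
t_l(S_{\geqslant r})=t_{l+1}(S/S_{\geqslant r})\le r-1+t_{l+1}(k)\le r+cl\,.
\]
Set $V_r=(S_{\geqslant r}(r))^{(c)}$. For any integer $q$ one has $S(-q)^{(c)}\cong V_r(-\lceil q/c\rceil)$ for some $0\le r<c$. If $F$ is the minimal free resolution of an $S$-module $P$, then $F^{(c)}$ resolves $P^{(c)}$, and so
\begin{equation}
\label{eq:tbound}
t_j(P^{(c)})\le\max_{0\le l\le j}t_{j-l}(F_l^{(c)})\,.
\end{equation}

We claim that $t_j(P^{(c)})\le j$ for all small $P$, and argue by induction on $j$. In \eqref{eq:tbound} the module $F_0^{(c)}$ is free, with basis in degree zero. For $l\ge1$ the module $F_l^{(c)}$ is a direct sum of modules $V_r(-a)$ with $a\le l$. The induction hypothesis gives $t_{j-l}(V_r)\le j-l$, and the claim follows. In particular, $R$ is Koszul and each $V_r$ is $0$-linear.

For $c\gg0$ one has $N^{(c)}=(N_{\geqslant0})^{(c)}$, and the submodule $P'=SN_0$ is small. The quotient $P''=N_{\geqslant0}/P'$ lies in positive degrees, and for $c\gg0$ it satisfies $t_l(P'')\le c(l+1)$ for all $l$. Then \eqref{eq:tbound} shows that $(P'')^{(c)}$ is $1$-linear. Take $L'=(P')^{(c)}$ and $L''=(P'')^{(c)}$.
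\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:veronese}]
Let $D_R$ and $D_S$ be the normalized graded dualizing complexes. Their homology modules are the graded duals of the local cohomology modules of $R$ and $S$. Local cohomology commutes with taking Veronese submodules~\cite{Goto/Watanabe}, so $\hh_i(D_R)\cong\hh_i(D_S)^{(c)}$. These modules vanish unless $0\le i\le d$.

Choose $c$ so large that Lemma~\ref{le:linear} applies to each $\hh_i(D_S)$, giving modules $L_i'$ and $L_i''$. Refining the truncations of $D_R$ yields morphisms
\[
0=C_0\longrightarrow C_1\longrightarrow\dots\longrightarrow C_{2d+2}=D_R
\]
whose cones $Z_1,\dots,Z_{2d+2}$ are, in order,
\[
\Sigma^dL_d',\ \Sigma^dL_d'',\ \Sigma^{d-1}L_{d-1}',\ \Sigma^{d-1}L_{d-1}'',\ \dots,\ L_0',\ L_0''\,.
\]

Define the \emph{level} of a class in $\tor^R_j(-,k)$ to be its internal degree minus $j$. The Tor modules of these cones lie in levels $-d,\,1-d,\,1-d,\,2-d,\dots,0,1$, respectively. This sequence is non-decreasing. The connecting map
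\[
\tor_j^R(Z_s,k)\longrightarrow\tor^R_{j-1}(C_{s-1},k)
\]
raises levels by one, so it is zero. Dualizing gives exact sequences of $\eee_R(k)$-modules
\[
0\longrightarrow\ext_R(Z_s,k)\longrightarrow\ext_R(C_s,k)\longrightarrow\ext_R(C_{s-1},k)\longrightarrow0\,.
\]
If $L$ has a linear resolution over a Koszul algebra $R$, then $\ext_R(L,k)$ is generated in cohomological degree zero; see \cite[Section~5]{Herzog/Iyengar}. Thus each $\ext_R(Z_s,k)$ is generated in degrees at most $d$, and hence so is $\ext_R(D_R,k)$. This means that $g(R)\le d$, and \eqref{eq:imt} completes the proof.
\end{proof}

When $S^{(c)}$ is Cohen--Macaulay, the lower bound in \eqref{eq:imt} shows that the inequality in Theorem~\ref{th:veronese} is an equality.

\section{Bass numbers}
\label{se:bass}

It remains to state what these results say about the problem in the Introduction.

\begin{corollary}
Let $R$ be a local ring and $s$ an integer, and assume one of the following:
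\begin{enumerate}[\quad\rm(1)]
\item $R=Q/I$ as in Theorem~\ref{th:main}, with $Q$ Gorenstein, and $s=3\dim Q$;
\item $R$ is the localization at the irrelevant ideal of a sufficiently high Veronese subring of a standard graded algebra, and $s=\dim R+1$.
\end{enumerate}
Then for every finitely generated $R$-module $M$, every $n\ge s$ and every $i$, one has
\[
\mu^i(\Omega^{n}M)=\mu^{i-n+s}(\Omega^sM)+\sum_{j=s}^{n-1}\beta_j(M)\,\mu^{i-n+j+1}(R)\,.
\]
Moreover, no nonzero direct summand of $\Omega^nM$ has finite injective dimension or finite projective dimension.
\end{corollary}

\begin{proof}
Theorems~\ref{th:main} and~\ref{th:veronese} give $\sigma(R)\le s$, so $U(\Omega^jM)=0$ for all $j\ge s$. By \cite[Theorem~2.2]{Lescot:1986}, or \cite[Theorem~6.1]{IMT}, this vanishing makes \eqref{eq:recursion} an equality at the $j$th step. The formula follows by induction on $n$. The last assertion holds for any module with $U=0$, by \cite[Corollary~3.10]{IMT}.
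\end{proof}

\begin{thebibliography}{99}

\bibitem{ABH}
A.~Aramova, \c{S}.~B\u{a}rc\u{a}nescu, and J.~Herzog, \emph{On the rate of relative Veronese submodules}, Rev. Roumaine Math. Pures Appl. \textbf{40} (1995), 243--251.

\bibitem{Ardila/Boocher}
F.~Ardila and A.~Boocher, \emph{The closure of a linear space in a product of lines}, J. Algebraic Combin. \textbf{43} (2016), 199--235.

\bibitem{Avramov:1984}
L.~L. Avramov, \emph{Local algebra and rational homotopy}, Ast\'erisque \textbf{113--114} (1984), 15--43.

\bibitem{Avramov:1998}
L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol.~166, Birkh\"auser, 1998, pp.~1--118.

\bibitem{Avramov:2002}
L.~L. Avramov, \emph{Homotopy Lie algebras and Poincar\'e series of algebras with monomial relations}, Homology Homotopy Appl. \textbf{4} (2002), 17--27.

\bibitem{AFL}
L.~L. Avramov, H.-B. Foxby, and J.~Lescot, \emph{Bass series of local ring homomorphisms of finite flat dimension}, Trans. Amer. Math. Soc. \textbf{335} (1993), 497--523.

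\bibitem{Backelin:1982}
J.~Backelin, \emph{Les anneaux locaux \`a relations monomiales ont des s\'eries de Poincar\'e--Betti rationnelles}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 607--610.

\bibitem{Backelin:1986}
J.~Backelin, \emph{On the rates of growth of the homologies of Veronese subrings}, Lecture Notes in Math., vol.~1183, Springer, 1986, pp.~79--100.

\bibitem{Backelin/Roos}
J.~Backelin and J.-E. Roos, \emph{When is the double Yoneda Ext-algebra of a local Noetherian ring again Noetherian?}, Lecture Notes in Math., vol.~1183, Springer, 1986, pp.~101--119.

\bibitem{Berglund}
A.~Berglund, \emph{Poincar\'e series of monomial rings}, J. Algebra \textbf{295} (2006), 211--230.

\bibitem{Froberg}
R.~Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. \textbf{37} (1975), 29--39.

\bibitem{Gemeda}
D.~Gemeda, \emph{Multiplicative structure of finite free resolutions of ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, Brandeis University, 1976.

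\bibitem{Goto/Watanabe}
S.~Goto and K.~Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem{Herzog/Iyengar}
J.~Herzog and S.~Iyengar, \emph{Koszul modules}, J. Pure Appl. Algebra \textbf{201} (2005), 154--188.

\bibitem{IMT}
S.~B. Iyengar, S.~Maitra, and T.~Tribone, \emph{Unstable elements in cohomology and a question of Lescot}, arXiv preprint, July 2025.

\bibitem{Lescot:1986}
J.~Lescot, \emph{S\'eries de Bass des modules de syzygie}, Lecture Notes in Math., vol.~1183, Springer, 1986, pp.~277--290.

\bibitem{Lescot:1988}
J.~Lescot, \emph{S\'eries de Poincar\'e des modules multi-gradu\'es sur les anneaux monomiaux}, Lecture Notes in Math., vol.~1318, Springer, 1988, pp.~155--161.

\bibitem{Miller}
E.~Miller, \emph{The Alexander duality functors and local duality with monomial support}, J. Algebra \textbf{231} (2000), 180--234.

\bibitem{Roos}
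J.-E. Roos, \emph{Sur l'alg\`ebre Ext de Yoneda d'un anneau local de Golod}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{286} (1978), A9--A12.

\bibitem{Taylor}
D.~K. Taylor, \emph{Ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, University of Chicago, 1966.

\end{thebibliography}

\end{document}
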